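\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbf{F}}

\begin{document}

\title{Private Information Retrieval from Transitive Codes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Freij-Hollanti, Gnilke, Hollanti, Horlemann-Trautmann, Karpuk and Kubjas proved that the star product scheme for private information retrieval (PIR), with storage code $C$ and retrieval code $D$ of length $n$, attains the rate $\dim(C\star D)^\perp/n$ whenever $C$ and $C\star D$ have transitive automorphism groups. Their proof designs a download schedule from two orbits of information sets. This paper shows that no schedule is needed, because random retrieval matrices work. The argument consists of one inequality for subcodes and one expected value. It gives the exact rate over every finite field. As a by-product, it determines the file sizes and rates that the scheme can achieve for arbitrary $C$ and $D$.
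\end{abstract}

\section{Introduction}

In private information retrieval (PIR), a user downloads one of several files from a group of servers while hiding which file it is. The problem goes back to Chor \emph{et al.}~\cite{chor}. When files are large, the main measure of efficiency is the \emph{rate}, the size of the file divided by the size of the download. For servers that do not collude, the best possible rate was found in~\cite{sunjafar} for replicated storage and in~\cite{banawan} for storage with a maximum distance separable (MDS) code.

The star product scheme of~\cite{FGHK} handles coded storage and colluding servers together. The files are stored with a code $C$ of length $n$, and the queries are masked with random words of a second code $D$. The masks contribute a word of the star product $C\star D$ to each round of responses. The user discards this contribution and keeps a syndrome, so the rate is at most $\dim(C\star D)^\perp/n$.

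The main theorem of Freij-Hollanti \emph{et al.}~\cite[Thm.~4]{source} says that this bound is attained when $C$ and $C\star D$ have transitive automorphism groups. It applies in particular to binary Reed--Muller codes.

\subsection{Contributions and Related Work}

The proof in~\cite{source} specifies which stored symbol is fetched in which iteration. It forms the orbit of an information set of $C$ and the orbit of an information set of $(C\star D)^\perp$. It repeats the two orbits until they cover every server equally often~\cite[Lem.~2]{source}. It then assigns symbols to iterations recursively, and checks that each iteration can be decoded and that each row of the file is completed~\cite[Thm.~3]{source}. Independently, Kumar \emph{et al.}~\cite{kumar} built smaller schemes from information sets and automorphisms, under a hypothesis that differs from transitivity when servers collude. We know of no proof of the full theorem other than the one in~\cite{source}.

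The contributions of this paper are as follows.
\begin{itemize}
\item We prove the theorem with no families of information sets to balance and no schedule to construct. The retrieval matrices are drawn at random, and we count the files that the user cannot tell from the zero file (Theorem~\ref{thm:main}).
\item Files in this proof need at most $(n+1)\dim(C\star D)^\perp$ rows, however large the automorphism groups are.
\item With one further step, the same count decides for arbitrary $C$ and $D$ which numbers of rows and iterations are possible (Theorem~\ref{thm:general}). For transitive codes, the smallest numbers compatible with the rate always suffice.
\end{itemize}
The price is that the scheme is sampled, whereas the one in~\cite{source} is explicit.

The tools are standard, and what we add is their use for this problem. Choosing a random linear map at each node, and sorting errors by the set of nodes that can see them, is the method of Avestimehr, Diggavi and Tse for relay networks~\cite{ADT}, which builds on~\cite{ACLY}. Passing to an extension field is also familiar from network coding~\cite{KM}. The inequality in Lemma~\ref{lem:density} is known. It appears in~\cite{kumar} as a condition on generalized Hamming weights, and in matroid theory as uniform density; see~\cite{DM}. Its proof uses the elementary averaging fact that also underlies~\cite[Lem.~2]{source}. Theorem~\ref{thm:general} could alternatively be derived from matroid intersection~\cite{edmonds}, in the form given by Lov\'asz for rank-one matrices~\cite{lovasz}. Neither of our two theorems relies on any of these results.

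\subsection{Paper Organization}

Section~\ref{sec:model} fixes the storage and privacy model. Section~\ref{sec:star} describes the star product scheme, and Section~\ref{sec:trans} proves the main theorem. The remaining material is not needed for that proof: Section~\ref{sec:general} treats arbitrary codes, Section~\ref{sec:RM} specializes to Reed--Muller codes, and Section~\ref{sec:conclusion} closes the paper.

\subsection{Private Information Retrieval from Coded Storage}\label{sec:model}

We use the model of~\cite{FGHK,source}. Let $\F$ be a finite field with $q$ elements, and write $[n]=\{1,\dots,n\}$. All codes are linear. For a code $U\subseteq\F^n$, let $U^b$ be the space of $b\times n$ matrices whose rows lie in $U$. The $j^{th}$ column of a matrix $y$ is written $y_j$.

The storage code $C\subseteq\F^n$ has dimension $k\geq1$ and generator matrix $G_C$. There are $M$ files $x^1,\dots,x^M\in\F^{b\times k}$, encoded as $y^i=x^iG_C\in C^b$. Server $j$ holds the $Mb$ symbols in the columns $y^1_j,\dots,y^M_j$.

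\begin{definition}
A \emph{PIR scheme} runs for $s$ iterations. In each one, the user sends every server a random query in $\F^{Mb}$, and the server returns the inner product of the query with its stored symbols. From the $ns$ responses, the user must be able to compute the desired file $x^w$. The \emph{rate} is $bk/(ns)$. The scheme \emph{protects against $t$-collusion} if, for every set of at most $t$ servers, the joint distribution of all queries sent to that set does not depend on $w$.
\end{definition}

As in~\cite{source}, the designer of the scheme chooses $b$ and $s$.

\section{A Random PIR Scheme for Coded Storage with Colluding Servers}

In this section we first restate decodability of the star product scheme as the vanishing of a vector space $N_E$. We then prove the main theorem by bounding the average size of this space, and afterwards apply the same bound to arbitrary codes.

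\subsection{Background on Star Product Schemes}\label{sec:star}

Let $D\subseteq\F^n$ be a code, and let $d_{D^\perp}$ be the minimum distance of its dual. The \emph{star product} $C\star D$ is spanned by the coordinatewise products of words of $C$ with words of $D$. We write
\[
W=C\star D,\qquad c=\dim W^\perp=n-\dim W,
\]
and assume $c\geq1$, since otherwise the rate in question is zero.

A scheme is specified by a tuple $E=(E_1,\dots,E_n)$ of $s\times b$ matrices over $\F$, which we call \emph{retrieval matrices}. (Row $\gamma$ of $E_j$ is denoted $e_j^{(\gamma)}$ in~\cite{source}.) The user draws independent, uniformly random words $d^{i\gamma\beta}\in D$ for $i\in[M]$, $\gamma\in[s]$ and $\beta\in[b]$. In iteration $\gamma$, the query to server $j$ gives the stored symbol $y^i_j(\beta)$ the coefficient
\[
d^{i\gamma\beta}(j)\quad\text{if } i\neq w,\qquad\qquad d^{i\gamma\beta}(j)+E_j(\gamma,\beta)\quad\text{if } i=w.
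\]
Define
\[
\phi_E(y)=(E_1y_1\mid\cdots\mid E_ny_n)\in\F^{s\times n},\qquad
N_E=\{y\in C^b:\phi_E(y)\in W^s\}.
\]
If $N_E=0$, the procedure is called a \emph{$(D,E)$-retrieval scheme}. This is the injectivity condition of~\cite{source}. The following basic properties come from~\cite{FGHK,source}.

\begin{proposition}\label{prop:basic}
For every $E$, the queries protect against $(d_{D^\perp}-1)$-collusion. If $N_E=0$, the responses determine $x^w$.
\end{proposition}

\begin{proof}
Any $t<d_{D^\perp}$ columns of a generator matrix of $D$ are linearly independent. The mask entries seen by $t$ servers are therefore independent and uniform, and they remain so when constants are added. This gives privacy.

In iteration $\gamma$, the masks contribute $\sum_{i,\beta}d^{i\gamma\beta}\star(\text{row $\beta$ of }y^i)\in W$ to the responses. So the $s\times n$ matrix of responses equals $\phi_E(y^w)$ modulo $W^s$. If $N_E=0$, it determines $y^w$ and hence $x^w$.
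\end{proof}

\subsection{PIR Schemes from Transitive Codes}\label{sec:trans}

Let $\Gamma(U)$ be the group of coordinate permutations that preserve a code $U\subseteq\F^n$. We call $U$ \emph{transitive} if $\Gamma(U)$ is transitive on $[n]$. An \emph{information set} of $U$ is a set of $\dim U$ coordinates whose entries determine the codeword. For $T\subseteq[n]$, let $U(T)$ be the subcode of words that vanish outside $T$.

\begin{lemma}\label{lem:density}
If $U\subseteq\F^n$ is transitive, then $\dim U(T)\leq\frac{|T|}{n}\dim U$ for every $T\subseteq[n]$.
\end{lemma}

\begin{proof}
Let $S$ be an information set and let $\sigma\in\Gamma(U)$ be uniformly random. Since $\sigma(S)$ is an information set, $\dim U(T)\leq|\sigma(S)\cap T|$. By transitivity each $\sigma(j)$ is uniform on $[n]$, so the right side has mean $|S||T|/n$.
\end{proof}

\begin{theorem}[{\cite[Thm.~4]{source}}]\label{thm:main}
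Suppose that $C$ and $C\star D$ are transitive. Then the files stored with $C$ admit a $(D,E)$-retrieval scheme of rate $\dim(C\star D)^\perp/n$ that protects against $(d_{D^\perp}-1)$-collusion.
\end{theorem}

\begin{proof}
Let $K$ be an extension field of $\F$ with $|K|>2^n$, and let $\ell$ be its degree. Take $b=\ell c$ and $s=\ell k$, so that $bk=sc$ and the rate is $c/n$. By Proposition~\ref{prop:basic}, it suffices to find $E$ with $N_E=0$.

Identify $\F^b$ with $K^c$ and $\F^s$ with $K^k$ as $\F$-vector spaces. Let $E_1,\dots,E_n$ be independent, uniformly random $K$-linear maps $K^c\to K^k$. Each of them is an $s\times b$ matrix over $\F$, and sends any fixed nonzero vector to a uniformly random vector.

Sort the matrices $y\in C^b$ by their set $T$ of nonzero columns. A given $T$ occurs for at most $q^{b\dim C(T)}$ of them. For each such $y$, the matrix $\phi_E(y)$ is uniform among the $q^{s|T|}$ matrices that vanish outside the columns $T$, of which $q^{s\dim W(T)}$ lie in $W^s$. Lemma~\ref{lem:density}, applied to $C$ and to $W$, now gives
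\begin{equation}\label{eq:count}
\mathbb{E}\,|N_E|\;\leq\;\sum_{T\subseteq[n]}q^{\,b\dim C(T)+s\dim W(T)-s|T|}
\;\leq\;\sum_{T\subseteq[n]}q^{(bk-sc)|T|/n}\;=\;2^n .
\end{equation}
Hence $|N_E|<|K|$ for some $E$. But $N_E$ is a vector space over $K$, because it is defined by parity checks on the columns $y_j$ and $E_jy_j$, and these are $K$-linear equations. So $N_E=0$.
\end{proof}

\begin{remark}
The field $K$ serves only to choose $E$. Storage, queries and responses are all over $\F$, and $\ell=n+1$ is enough even for $q=2$. By~\eqref{eq:count} and Markov's inequality, a random $E$ fails with probability at most $2^n/|K|$. A rank computation detects failure, so $E$ can be chosen and verified once, before any retrieval.
\end{remark}

\subsection{Arbitrary Codes and Smaller Files}\label{sec:general}

Transitivity was used only to show that the exponents in~\eqref{eq:count} are nonpositive. That condition is also necessary, and the factor $\ell$ can be removed.

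\begin{theorem}\label{thm:general}
Let $C$ and $D$ be arbitrary, and let $b,s\geq1$. A $(D,E)$-retrieval scheme with $b$ rows and $s$ iterations exists if and only if
\begin{equation}\label{eq:cut}
b\dim C(T)+s\dim W(T)\leq s|T|\qquad\text{for all }T\subseteq[n].
\end{equation}
In that case all entries of $E$ can be taken in $\{0,1\}$.
\end{theorem}

\begin{proof}
If $N_E=0$, then $\phi_E$ embeds $C(T)^b$ in the $s|T|$-dimensional space of matrices that vanish outside the columns $T$, and the image meets $W(T)^s$ only in $0$. This gives~\eqref{eq:cut}.

Conversely, assume~\eqref{eq:cut}, and run the proof of Theorem~\ref{thm:main} with $\ell b$ rows, $\ell s$ iterations and random $E_j\in K^{s\times b}$. The first sum in~\eqref{eq:count} again has nonpositive exponents, so $N_E=0$ for some $E$. Let $g_j$ be the columns of $G_C$, and let $h_j$ be the columns of a parity check matrix $H$ of $W$. Then
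\[
L_E:\;x\longmapsto\phi_E(xG_C)H^{\top}=\sum_{j=1}^nE_j\,x\,g_jh_j^{\top}
\]
is injective on $K^{b\times k}$. So some $bk\times bk$ minor of the matrix of $L_E$ is a nonzero polynomial over $\F$ in the entries of $E$. Each entry $E_j(\gamma,\beta)$ multiplies a map of rank at most one, since that map depends on $x$ only through the scalar $(xg_j)(\beta)$. The minor therefore has degree at most one in each entry. By induction on the number of variables, such a polynomial is nonzero at some point with coordinates in $\{0,1\}$. For this $E$, the map $L_E$ is injective on $\F^{b\times k}$, as required.
\end{proof}

\begin{corollary}\label{cor:small}
Theorem~\ref{thm:main} holds with $b=c/\gcd(k,c)$ and $s=k/\gcd(k,c)$. No smaller values give the rate $c/n$.
\end{corollary}

\begin{proof}
The rate is $c/n$ exactly when $bk=sc$, and these values are the least positive solution. For them, Lemma~\ref{lem:density} gives~\eqref{eq:cut}.
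\end{proof}

Maximizing $b/s$ subject to~\eqref{eq:cut} shows that the best rate of a $(D,E)$-retrieval scheme is
\begin{equation}\label{eq:rate}
\frac{k}{n}\;\min_{T:\,C(T)\neq0}\;\frac{|T|-\dim W(T)}{\dim C(T)},
\end{equation}
where the value $0$ means that no such scheme exists.

This also recovers the rate $(d_W-1)/n$ of~\cite[Thm.~2]{source}, where $d_W$ is the minimum distance of $W$, whenever $d_{D^\perp}\geq2$. In that case no coordinate vanishes on all of $D$, so $C(T)\neq0$ implies $W(T)\neq0$. The Singleton bound then gives $|T|-\dim W(T)\geq d_W-1$, while $\dim C(T)\leq k$.

\section{Reed--Muller Codes}\label{sec:RM}

The binary Reed--Muller code $RM(r,m)$ consists of the evaluations on $\F_2^m$ of the polynomials of degree at most $r$. It has dimension $\sum_{i\leq r}\binom mi$ and minimum distance $2^{m-r}$, and for $r<m$ its dual is $RM(m-r-1,m)$~\cite[Ch.~13]{MS}. Translations preserve degree, so the code is transitive.

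Take $C=RM(r,m)$ and $D=RM(r',m)$ with $r+r'<m$. Multiplying monomials shows that $W=RM(r+r',m)$. Theorem~\ref{thm:main} thus gives a binary scheme of rate
\[
2^{-m}\sum_{i=0}^{m-r-r'-1}\binom mi
\]
that protects against $(2^{r'+1}-1)$-collusion. The attainability of $\dim W^\perp/n$ for these codes is due to~\cite{source,kumar}.

\begin{example}
Let $C=RM(2,4)$ and let $D$ be the repetition code, so that $n=16$, $k=11$ and $c=5$. According to~\cite{source}, the orbit construction with the affine group uses $13440$ rows and $29568$ iterations, while information sets chosen specially for this code reduce the numbers to $5$ and $11$. The proof of Theorem~\ref{thm:main}, with $\ell=17$, uses $85$ rows and $187$ iterations. Corollary~\ref{cor:small} gives $5$ and $11$ from transitivity alone.
\end{example}

\section{Conclusion}\label{sec:conclusion}

We have proved the PIR theorem for transitive codes by a random choice of retrieval matrices. Transitivity enters only through the bound on subcodes in Lemma~\ref{lem:density}, and the single estimate~\eqref{eq:count} replaces the construction of a download schedule. The same estimate leads to the exact rate~\eqref{eq:rate} of $(D,E)$-retrieval schemes for arbitrary codes.

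Formula~\eqref{eq:rate} is not a capacity result. It concerns schemes that download equally from all servers, and unequal downloads can do better for some storage codes~\cite{lin}. It would be interesting to extend the count to such schemes, and to find closed formulas for the matrices in Corollary~\ref{cor:small} for general transitive codes.

\end{document}
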